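\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Xu}{X_{\rm univ}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\title[Abundance for vanishing second Chern class]
{A short proof of abundance \\ for minimal compact K\"ahler manifolds \\ with vanishing second Chern class}
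\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iwai and Matsumura proved that a compact K\"ahler manifold with nef canonical bundle and vanishing second Chern class has nef cotangent bundle, numerical dimension at most one, and semi-ample canonical bundle. We give a short proof of this theorem. A scalar elliptic equation yields an equivariant map from the universal cover to the disc, and Bishop's volume inequality forces its monodromy to be discrete. This constructs the Iitaka fibration directly, without special varieties, Shafarevich maps, or any result of minimal model theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is a special case of the following conjecture.

\begin{conj}[Abundance]
A nef canonical bundle on a compact K\"ahler manifold is semi-ample.
\end{conj}

For threefolds, see \cite{Kaw92, CHP16, DO24}. Recent preprints announce proofs for projective varieties of every dimension \cite{Ope26a, HJL26}, as well as extensions to the K\"ahler setting (see \cite{Ope26b} and the discussion in \cite[Section 5]{Ext26}). We use none of these results. Our aim is to prove by classical tools the main theorem of Iwai and Matsumura, which consists of the two statements below. We write $\nu(K_X)$ for the numerical dimension of $K_X$.

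\begin{thm}[{\cite[Theorem 1.2]{IM22}}]\label{thm-main}
For a compact K\"ahler manifold $X$ with $K_X$ nef, conditions $(1)$ and $(2)$ are equivalent.
\begin{itemize}
\item[$(1)$] $c_2(X)=0$ in $H^{2,2}(X,\R)$.
\item[$(2)$] The bundle $\Omega_X$ is nef and $\nu(K_X)\le 1$.
\end{itemize}
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{IM22}}]\label{thm-main2}
Every compact K\"ahler manifold $X$ with $\Omega_X$ nef and $\nu(K_X)\le 1$ has semi-ample canonical bundle.
\end{thm}

The essential case is $\nu(K_X)=1$. The proof in \cite{IM22} first finds a projectively flat subbundle of $\Omega_X$. It then shows that $X$ is not special in Campana's sense. This uses the theory of Shafarevich maps \cite{CCE15} and a theorem of Pereira--Rousseau--Touzet \cite{PRT22}, which in turn builds on \cite{Tou16, CS08}. It concludes by induction on the dimension, using the core fibration, additivity of Kodaira dimensions \cite{Cam04}, and the K\"ahler version of Kawamata's theorem on nef and abundant divisors \cite{Kaw85}. The later generalizations to projective klt varieties also rely on special varieties \cite{IMM24} or on Shafarevich maps \cite{Mul26}.

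Our proof needs none of these theories. Let $\omega_\D=2\I\,dz\wedge d\bar z/(1-|z|^2)^2$ be the Poincar\'e form of the unit disc $\D$. We call a $(1,1)$-form \textit{hyperbolic} if it is locally the pullback of $\omega_\D$ by a holomorphic submersion. The starting point is the following statement.

\begin{thm}\label{thm-c2}
Let $X$ be a compact K\"ahler manifold of dimension $n\ge2$ with $K_X$ nef. Suppose that $c_2(X)\alpha^{n-2}\le0$ for every K\"ahler class $\alpha$. Then $\Omega_X$ is nef, $c_2(X)=0$, and $\nu(K_X)\le1$. If $\nu(K_X)=1$, a positive multiple of $c_1(K_X)$ is represented by a hyperbolic form.
\end{thm}

A hyperbolic form defines a foliation and a monodromy group $\Gamma\subset\Aut(\D)$. If $\Gamma$ is discrete, then $X\to\D/\Gamma$ is the fibration we want. The main new step is a proof of discreteness, obtained by comparing two facts.
\begin{itemize}
\item[(a)] If $\Gamma$ contains a rotation of infinite order, then a \textit{bounded} infinite subset of $\Gamma$ freely generates a semigroup.
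\item[(b)] The manifold $X$ has metrics with $\Ric\ge-1$ which, on average, stay bounded and shrink the leaves. By Bishop's inequality, no set as in (a) exists.
\end{itemize}

Several of the ideas come from earlier work. The proof of Theorem \ref{thm-c2} follows Miyaoka's method \cite{Miy87}, as do \cite{Cao13, Ou23, IM22}. A summation by parts lets us avoid the study in \cite{Cao13, IM22} of how the Harder--Narasimhan filtration varies with the polarization. Transverse hyperbolic structures were obtained in much greater generality by Touzet \cite{Tou13, Tou16}. Our construction is a scalar version of Simpson's uniformization argument \cite{Sim88} (cf.\,\cite{IMM24}), with an integration by parts as in \cite{Dem02}. Step (a) is a simple case of Tits's ping-pong argument \cite{Tit72}. The link between nondiscrete holonomy, free subgroups, and growth goes back to Carri\`ere and Ghys \cite{CG85, Car88} (see also \cite{BG07}). Step (b) adapts the method by which Demailly--Peternell--Schneider \cite{DPS93} bounded the growth of $\pi_1(X)$ when $-K_X$ is nef.

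Section \ref{sec-pre} collects the background. Section \ref{sec-abundance} deduces Theorems \ref{thm-main} and \ref{thm-main2} from Theorem \ref{thm-c2}, and recovers the structure theorem of \cite{IM22}. Section \ref{sec-c2}, which is independent of Section \ref{sec-abundance}, proves Theorem \ref{thm-c2}. We do not discuss the results of \cite{IM22} on the Fujita decomposition.

\section{Preliminaries}\label{sec-pre}

\subsection{Notation}

From now on, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n$, with universal cover $\Xu$. The main theorems are clear for curves, so we assume $n\ge2$. Sheaves are coherent, and their Chern classes are taken in real cohomology (see \cite{Gri10}). We put $K:=c_1(K_X)$. When $K$ is nef, $\nu(K_X)$ is the largest $k$ with $K^k\ne0$, or equivalently with $K^k\alpha^{n-k}>0$ for a K\"ahler class $\alpha$.

A vector bundle $E$ of rank $r$ is \textit{projectively Hermitian flat} if it has a metric $h$ with curvature $\I\Theta_h=\beta\otimes{\rm Id}_E$ for a $(1,1)$-form $\beta$. In this case, $\beta$ represents $2\pi\xi$, where $\xi=c_1(E)/r$, and the total Chern class of $E$ is $(1+\xi)^r$. Every line bundle is projectively Hermitian flat.

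\subsection{Curvature, slope, and flatness}

We quote two standard theorems.

\begin{thm}\label{thm-yau}
Suppose that $K_X$ is nef, and let $\alpha$ be a K\"ahler class.
\begin{itemize}
\item[$(1)$] {\rm(\cite{Aub78, Yau78})} For each $\e>0$, there is a K\"ahler form $\omega_\e\in2\pi K+\e\{\omega\}$ with $\Ric(\omega_\e)=-\omega_\e+\e\omega$.
\item[$(2)$] {\rm(\cite{Yau78} and Bieberbach's theorem)} If $K=0$ and $c_2(X)\alpha^{n-2}\le0$, then $X$ has a flat K\"ahler metric and is a finite \'etale quotient of a torus.
\item[$(3)$] {\rm(\cite{Eno88}, \cite[Theorem 1.2]{Cao13})} Every torsion-free quotient $\mathcal Q$ of $\Omega_X$ satisfies $c_1(\mathcal Q)\alpha^{n-1}\ge0$.
\end{itemize}
\end{thm}

\begin{thm}[{Bogomolov--Gieseker inequality, \cite[Corollary 3]{BS94}}]\label{thm-BG}
Let $\G$ be a torsion-free sheaf of rank $r$ that is slope stable for a K\"ahler class $\alpha$, and put $\xi=c_1(\G)/r$. Then
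$$2\ch_2(\G)\,\alpha^{n-2}\le r\,\xi^2\alpha^{n-2}.$$
If equality holds, then $\G^{**}$ is a projectively Hermitian flat vector bundle, and $\G=\G^{**}$ outside an analytic set of codimension at least $3$.
\end{thm}

Here $2\ch_2=c_1^2-2c_2$. The reference treats reflexive sheaves. The torsion-free case follows because $\ch_2(\G^{**})-\ch_2(\G)$ is the class of the effective codimension-two cycle of $\G^{**}/\G$.

\subsection{Hyperbolic forms}

Let $\eta$ be a hyperbolic form on $X$. Two local submersions defining $\eta$ have the same fibers near a point, since these are tangent to $\ker\eta$. They therefore differ by a local holomorphic isometry of $\D$, that is, by an element of $\Aut(\D)$. Analytic continuation gives a holomorphic submersion and a homomorphism
$$f\colon\Xu\to\D,\qquad\rho\colon\pi_1(X)\to\Aut(\D)$$
with $f^*\omega_\D=\eta$ and $f\circ\gamma=\rho(\gamma)\circ f$. Put $\Gamma:=\rho(\pi_1(X))$.

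\begin{lem}\label{lem-dev}
$(1)$ There is a diffeomorphism $\Xu\cong\D\times F$, with $F$ connected, under which $f$ is the first projection.

$(2)$ The group $\Gamma$ has no finite orbit in the closed disc $\overline\D$.
\end{lem}

\begin{proof}
(1) This is Ehresmann's argument. Since $X$ is compact, $\omega\le C\eta$ on the $\omega$-orthogonal complement $H$ of $\ker\eta$. Since $(\Xu,\omega)$ is complete, smooth paths in $\D$ can be lifted in full to paths tangent to $H$. Lifting the radii of $\D$ gives the diffeomorphism, with $F=f^{-1}(0)$. As $\Xu$ is connected, so is $F$.

(2) Otherwise, after passing to a finite \'etale cover, $\Gamma$ fixes a point. We may take it to be $0$ in the disc model or $\infty$ in the half-plane model. We have $\omega_\D=\ddbar\psi$ with $\psi=-2\log(1-|z|^2)$ or $\psi=-2\log\operatorname{Im}z$, respectively, and $\Gamma$ changes $\psi$ only by constants. Thus $f^*(\I\bar\partial\psi)$ descends to a primitive of $\eta$ on $X$. This contradicts $\int_X\eta\wedge\omega^{n-1}>0$.
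\end{proof}

\subsection{Average distances}

The next lemma is a variant of an estimate in \cite[Section 1]{DPS93}.

\begin{lem}\label{lem-segment}
Let $A$ be a compact subset of a connected Riemannian manifold $(M,g_0)$. There are a compact set $A'\subset M$ and a constant $C$ such that every Riemannian metric $g$ on $M$ satisfies
$$\int_{A\times A}d_g\le C\int_{A'}(\tr_{g_0}g)^{1/2},$$
where $d_g$ is the distance of $g$ and the integrals use the measure of $g_0$.
\end{lem}

\begin{proof}
Put $\tau=(\tr_{g_0}g)^{1/2}$ and $J(U,V)=\int_{U\times V}d_g$. The constants below do not depend on $g$. If $U$ is a relatively compact ball in a chart, then
$$d_g(p,q)\le C\int_0^1\tau\bigl((1-t)p+tq\bigr)\,dt\qquad(p,q\in U).$$
Integrate first in $p$ when $t\le1/2$, and first in $q$ when $t\ge1/2$. The change of variables has Jacobian at least $2^{-\dim M}$, so $J(U,U)\le C\int_U\tau$. If $U,V,W$ are such balls and $V\cap W\ne\emptyset$, then averaging $d_g(p,q)\le d_g(p,s)+d_g(s,q)$ over $s\in V\cap W$ gives $J(U,W)\le C(J(U,V)+J(W,W))$. To finish, cover $A$ by finitely many such balls with connected union.
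\end{proof}

\section{The Abundance and Structure Theorems}\label{sec-abundance}

\subsection{Abundance theorem}

In this section we take Theorem \ref{thm-c2} for granted.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Theorem \ref{thm-c2} shows that (1) implies (2). Suppose that (2) holds. Let $\zeta$ be the class of $\mathcal O(1)$ on $p\colon\mathbb P(\Omega_X)\to X$. Since $\zeta$ is nef and $K^2=0$, every K\"ahler class $\alpha$ satisfies
$$0\le\zeta^{n+1}p^*\alpha^{n-2}=(K^2-c_2(X))\alpha^{n-2}=-c_2(X)\alpha^{n-2}.$$
Theorem \ref{thm-c2} now gives (1).
\end{proof}

Theorem \ref{thm-main2} will follow from the next result.

\begin{thm}\label{thm-fibration}
Suppose that $K_X$ is nef and that $\eta$ is a hyperbolic form with $K\{\eta\}\{\omega\}^{n-2}=0$. Then, after replacing $X$ by a finite \'etale cover, there is a holomorphic submersion $g\colon X\to Y$ with connected fibers onto a compact curve of genus at least $2$ such that $\eta$ is the pullback of the Poincar\'e form of $Y$.
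\end{thm}

We first prove statements (a) and (b) of the introduction. Call a sequence $(g_j)_{j\ge1}$ in a group \textit{free} if, for each $k$, the products $g_{j_1}\cdots g_{j_k}$ are distinct for distinct tuples $(j_1,\dots,j_k)$. Call a sequence in $\Aut(\D)$ \textit{bounded} if it lies in a compact set.

\begin{lem}\label{lem-pingpong}
Let $a,b\in\Aut(\D)$. Suppose that $a$ has infinite order and fixes a point of $\D$ that $b$ does not fix. Then the group $\langle a,b\rangle$ contains a bounded free sequence.
\end{lem}

\begin{proof}
We may assume that $a(z)=\lambda z$ and $b(0)\ne0$. Let $L\subset\C$ be the field generated by $\lambda$ and the coefficients of $b$. Since $L$ is finitely generated and $\lambda$ is not a root of unity, there is an absolute value $|\cdot|_v$ on $L$ with $|\lambda|_v\ne1$ (see \cite[Lemma 4.1]{Tit72}; for number fields this is Kronecker's theorem).

Put $c=|b(0)|_v>0$. For small $\delta>0$, the map $b$ sends $U=\{z\in L:|z|_v\le\delta\}$ into the annulus $\{c/2\le|z|_v\le2c\}$. Replace $a$ by a positive or negative power so that $|\lambda|_v<\min\{1/4,\delta/(2c)\}$, and put $g_j=a^jb$ for $j\ge1$. The sets $g_j(U)$ lie in pairwise disjoint annuli contained in $U$. Hence the point $g_{j_1}\cdots g_{j_k}(0)$ determines $j_1$, and then $j_2,\dots,j_k$ in turn. So $(g_j)$ is free. It is bounded because the $a^j$ are rotations about $0$.
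\end{proof}

\begin{prop}\label{prop-growth}
Under the hypotheses of Theorem \ref{thm-fibration}, the group $\Gamma$ contains no bounded free sequence.
\end{prop}

\begin{proof}
Suppose that $\gamma_j\in\pi_1(X)$ and that $(\rho(\gamma_j))_{j\ge1}$ is bounded and free. Then $(\gamma_j)$ is free as well. Take $\omega_\e$ from Theorem \ref{thm-yau} (1), with $0<\e\le1$, and let $d_\e$ be its distance function on $\Xu=\D\times F$. Give $\D$ the Poincar\'e metric and $F$ any Riemannian metric. Let $dV$ be the volume measure of $\omega$ on $\Xu$. On compact sets, $\omega$ is comparable to the product metric.

\smallskip
\textit{Step 1: horizontal and vertical distances.}
Let $\sigma_\e$ be the trace of $\omega_\e|_{\ker\eta}$ with respect to $\omega|_{\ker\eta}$. From the class of $\omega_\e$ and the hypothesis, we get $\int_X(\tr_\omega\omega_\e)\,\omega^n=O(1)$ and
$$\int_X\sigma_\e\,\eta\wedge\omega^{n-1}=(n-1)\int_X\omega_\e\wedge\eta\wedge\omega^{n-2}=O(\e).$$
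Note that $\eta\wedge\omega^{n-1}$ is a volume form. Apply Lemma \ref{lem-segment} to the metrics induced by $\omega_\e$ on the slices $\D\times\{p\}$ and $\{w\}\times F$, integrate over $p$ and $w$ respectively, and use the Cauchy--Schwarz inequality. For all compact sets $D\subset\D$ and $A\subset F$, this gives
\begin{align}
\int_{D\times D\times A}d_\e\bigl((z,p),(w,p)\bigr)\,dz\,dw\,dp&=O(1),\label{eq-hor}\\
\int_{D\times A\times A}d_\e\bigl((w,p),(w,q)\bigr)\,dw\,dp\,dq&=O(\sqrt\e).\label{eq-ver}
\end{align}

\smallskip
\textit{Step 2: displacements.}
Fix a compact set $B\subset\Xu$ of positive measure. Put $\gamma_0=1$ and
$$I_\e(j)=\int_{B\times\gamma_jB}d_\e(x,y)\,dV(x)\,dV(y).$$
We claim that $\limsup_{\e\to0}I_\e(j)$ is bounded independently of $j\ge0$. For $x=(z,p)$ and $y=(w,q)$, we have
$$d_\e(x,y)\le d_\e\bigl((z,p),(w,p)\bigr)+d_\e\bigl((w,p),(w,q)\bigr).$$
For fixed $j$, the integral of the second term tends to $0$ by \eqref{eq-ver}. The first term depends on $y$ only through $w=f(y)$. The measures
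$$f_*(dV|_{\gamma_jB})=\rho(\gamma_j)_*f_*(dV|_B)$$
are supported in one compact set, since $(\rho(\gamma_j))$ is bounded. They are dominated by one multiple of the Poincar\'e measure $dw$, since $dw$ is invariant. So \eqref{eq-hor} proves the claim.

Now integrate $d_\e(x,\gamma_jx)\le d_\e(x,\gamma_jy)+d_\e(y,x)$ over $B\times B$. The right side gives $I_\e(j)+I_\e(0)$. Hence there is a constant $\ell$, \textit{independent of $j$}, such that the mean of $d_\e(x,\gamma_jx)$ over $x\in B$ is at most $\ell$ once $\e$ is small enough in terms of $j$.

\smallskip
\textit{Step 3: counting, as in \cite{Mil68}.}
Let $N\ge1$. By Step 2, we can fix $\e$ and $x\in B$ with $\sum_{j=1}^{2N}d_\e(x,\gamma_jx)\le2N\ell$. At least $N$ of these $\gamma_j$ move $x$ by at most $2\ell$. Their products of length $k$ give $N^k$ distinct points of the orbit of $x$ within distance $2\ell k$ of $x$. Balls of a small fixed radius about the orbit points are disjoint and have equal volume. On the other hand, $\Ric(\omega_\e)\ge-\omega_\e$ and the real dimension is $2n$. By Bishop's inequality \cite{BC64}, a ball of radius $R$ in $(\Xu,\omega_\e)$ has volume $O(e^{\sqrt{2n-1}R})$. Letting $k\to\infty$, we obtain
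$$N\le e^{2\ell\sqrt{2n-1}}.$$
This is absurd, since $N$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fibration}]
The group $\Gamma$ is finitely generated and linear. By Selberg's lemma, we may pass to a finite \'etale cover and assume that it is torsion-free. Lemma \ref{lem-dev} (2), Lemma \ref{lem-pingpong}, and Proposition \ref{prop-growth} then show that $\Gamma$ acts freely on $\D$.

Discreteness follows by a classical argument. Let $\mathfrak h\subset\mathfrak{sl}_2(\R)$ be the Lie algebra of the closure of $\Gamma$. Since $\Gamma$ misses the open set of elliptic elements, $\dim\mathfrak h\ne3$. If $\dim\mathfrak h$ is $1$ or $2$, then $\mathfrak h$ or its orthogonal for the Killing form is a $\Gamma$-invariant line. The corresponding one-parameter group has one or two fixed points in $\overline\D$, which $\Gamma$ permutes. This contradicts Lemma \ref{lem-dev} (2). So $\mathfrak h=0$ and $\Gamma$ is discrete.

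Therefore $f$ descends to a submersion $g\colon X\to Y:=\D/\Gamma$. By Lemma \ref{lem-dev} (1), it is surjective with connected fibers. In particular, $Y$ is compact, of genus at least $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main2}]
The bundle $K_X=\det\Omega_X$ is nef, and $c_2(X)=0$ by Theorem \ref{thm-main}. Semi-ampleness descends along finite \'etale covers: take the norm of a section that has no zero on a given fiber. So the case $\nu(K_X)=0$ follows from Theorem \ref{thm-yau} (2).

Suppose that $\nu(K_X)=1$. By Theorem \ref{thm-c2}, a positive multiple of $K$ contains a hyperbolic form. Since $K^2=0$, Theorem \ref{thm-fibration} applies. We may thus assume that $K$ is pulled back by a submersion $g\colon X\to Y$ onto a curve, with connected fibers $X_y$. The normal bundle of $X_y$ is trivial, so $c_1(X_y)=c_2(X_y)=0$. Hence $X_y$ is a finite \'etale quotient of a torus, and $K_X|_{X_y}=K_{X_y}$ is torsion.

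The analytic sets $\{y:h^0(X_y,mK_{X_y})>0\}$ for $m\ge1$ therefore cover $Y$, and one of them equals $Y$. On a compact K\"ahler manifold, a line bundle with $c_1=0$ and a nonzero section is trivial. So some $mK_X$ is trivial on every fiber, and Grauert's theorem gives $mK_X=g^*M$ for a line bundle $M$ on $Y$. Since $K\{\omega\}^{n-1}>0$, we have $\deg M>0$. Thus $M$ is ample and $K_X$ is semi-ample.
\end{proof}

\subsection{Structure theorem}

The fibration constructed above is already smooth, so the structure theorem comes at little extra cost.

\begin{thm}[{\cite[Theorem 3.5]{IM22}}]
If $\Omega_X$ is nef and $\nu(K_X)=1$, then the Iitaka fibration of some finite \'etale cover of $X$ is a smooth family of tori over a curve of genus at least $2$.
\end{thm}

\begin{proof}
Take $g\colon X\to Y$ as in the last proof. By Bieberbach's theorem, the translation subgroup $\Lambda\subset\pi_1(X_y)$ is characteristic and of finite index. Hence $Q=\pi_1(X)/\Lambda$ is an extension of $\pi_1(Y)$ by a finite group $H$. The centralizer of $H$ has finite index in $Q$. It is a central extension of $\pi_1(Y_1)$ by the center $Z$ of $H$, for a finite \'etale cover $Y_1\to Y$. The extension class in $H^2(Y_1,Z)\cong Z$ vanishes on a connected cover of degree $|Z|$. So $Q$ has a subgroup of finite index meeting $H$ trivially. Pass to the corresponding cover of $X$ and take the Stein factorization. The fibers are now flat with fundamental group $\Lambda$, so they are tori.
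\end{proof}

\section{Cotangent Bundles with Vanishing Second Chern Class}\label{sec-c2}

\subsection{Projectively flat subsheaves of cotangent bundles}

The following lemma serves twice: it bounds $\nu(K_X)$, and it produces the hyperbolic form. For line bundles, the inequality is a version of Bogomolov's lemma.

\begin{lem}\label{lem-hyp}
Let $E\subset\Omega_X$ be a locally free subsheaf of rank $r\ge1$ that is projectively Hermitian flat. Put $\xi=c_1(E)/r$, and let $\alpha$ be a K\"ahler class with $\xi\alpha^{n-1}>0$. Then $\xi^2\alpha^{n-2}\le0$. If equality holds and $E$ is a subbundle, then $2\pi\xi$ is represented by a hyperbolic form.
\end{lem}

\begin{proof}
We may assume that $\omega\in\alpha$. Let $h$ be a metric on $E$ with curvature $\beta\otimes{\rm Id}_E$. Define a smooth semipositive form on $X$ by $\eta=\I\sum_je_j\wedge\bar e_j$, where $(e_j)$ is the image in $\Omega_X$ of a local $h$-orthonormal frame. It has rank $r$ at a general point. Replacing $h$ by $e^{-u}h$ changes $(\beta,\eta)$ to $(\beta+\ddbar u,e^u\eta)$. We choose $u$ so that the new forms satisfy
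\begin{equation}\label{eq-primitive}
(\beta-\eta)\wedge\omega^{n-1}=0.
\end{equation}
This is the Kazdan--Warner equation $\Delta u=ae^u-b$, with $\Delta=\tr_\omega\ddbar$, $a=\tr_\omega\eta\ge0$, and $b=\tr_\omega\beta$. The means $a_0,b_0$ of $a,b$ are positive, so it has a smooth solution by the method of sub- and supersolutions \cite{KW74}. Indeed, if $\Delta v=b_0-b$ and $\Delta w=(b_0/a_0)a-b$, then for large $N$ the function $v-N$ is a subsolution lying below the supersolution $w+N$.

Near any point $x$, write $\beta=\ddbar\varphi$ with $\varphi(x)=0$ and $d\varphi(x)=0$. The metric $e^\varphi h$ is flat, so it has a holomorphic orthonormal frame $(\theta_j)$. Then $\eta=e^\varphi\I\sum_j\theta_j\wedge\bar\theta_j$, and at $x$ we find
$$\ddbar\eta=\beta\wedge\eta+\sum_jd\theta_j\wedge\overline{d\theta_j}.$$
The last term is a semipositive $(2,2)$-form. By Stokes' theorem, $\int_X\beta\wedge\eta\wedge\omega^{n-2}\le0$. Now consider
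$$4\pi^2\xi^2\alpha^{n-2}=\int_X(\beta-\eta)^2\wedge\omega^{n-2}+2\int_X\beta\wedge\eta\wedge\omega^{n-2}-\int_X\eta^2\wedge\omega^{n-2}.$$
By \eqref{eq-primitive}, the first integrand is a negative constant times $|\beta-\eta|^2\omega^n$. So all three terms are nonpositive, which proves the inequality.

If equality holds, then $\beta=\eta$ and $\eta^2=0$. Thus $r=1$ and $\eta$ is closed. When $E$ is a subbundle, $\theta_1$ has no zeros, and $\partial\eta=0$ gives $d\theta_1=-\partial\varphi\wedge\theta_1$. By Frobenius' theorem, $E$ is locally generated by $dz$ for a holomorphic submersion $z$. Writing $|dz|_h^2=e^{-\psi}$, we have
$$e^\psi\I\,dz\wedge d\bar z=\eta=\beta=\ddbar\psi.$$
As this form is closed, $\psi$ is a function of $z$ alone, and $\psi_{z\bar z}=e^\psi$. This says that the metric $e^\psi\I\,dz\wedge d\bar z$ has curvature $-1$. It is therefore locally isometric to $\omega_\D$, and $\eta$ is hyperbolic.
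\end{proof}

\subsection{Proof of Theorem \ref{thm-c2}}

If $K=0$, apply Theorem \ref{thm-yau} (2). Assume that $K\ne0$. Let $\alpha$ be any K\"ahler class with $\alpha^n=1$. By the Hodge index theorem, the form $q(x,y)=xy\alpha^{n-2}$ on $H^{1,1}(X,\R)$ is negative definite on $\alpha^\perp$. Refine the Harder--Narasimhan filtration of $\Omega_X$ to a filtration
$$0=\E_0\subset\E_1\subset\dots\subset\E_l=\Omega_X$$
whose quotients $\G_j=\E_j/\E_{j-1}$ are torsion-free and $\alpha$-stable. Each $\E_j$ is saturated in $\Omega_X$, hence reflexive. Put
$$r_j=\rk\G_j,\quad\xi_j=c_1(\G_j)/r_j,\quad\mu_j=q(\xi_j,\alpha),\quad\mu=q(K,\alpha)=\sum_jr_j\mu_j>0.$$
Then $\mu_1\ge\dots\ge\mu_l\ge0$, where the last inequality is Theorem \ref{thm-yau} (3), and $\mu_1>0$. The hypothesis on $c_2(X)$, the additivity of $\ch_2$, and Theorem \ref{thm-BG} give
\begin{equation}\label{eq-BG}
q(K,K)\le2\ch_2(\Omega_X)\alpha^{n-2}=\sum_j2\ch_2(\G_j)\alpha^{n-2}\le\sum_jr_j\,q(\xi_j,\xi_j).
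\end{equation}

\smallskip
\textit{Step 1: $\nu(K_X)=1$.}
The Hodge index theorem gives $q(\xi_j,\xi_j)\le\mu_j^2\le\mu_1\mu_j$. If $r_1\ge2$, then \eqref{eq-BG} yields $q(K,K)\le\mu_1\mu\le\mu^2/2$. If $r_1=1$, then $\E_1$ is a line bundle, so $q(\xi_1,\xi_1)\le0$ by Lemma \ref{lem-hyp}. In this case $q(K,K)\le\mu_1(\mu-\mu_1)\le\mu^2/4$. By homogeneity, every K\"ahler class $\alpha'$ therefore satisfies
$$2\,(K^2\alpha'^{\,n-2})\,(\alpha'^{\,n})\le(K\alpha'^{\,n-1})^2.$$
Take $\alpha'=\alpha+tK$ with $t>0$. In terms of the polynomial $P(t)=(\alpha+tK)^n$, which has degree $\nu=\nu(K_X)$, the inequality reads
$$\frac{P(t)P''(t)}{P'(t)^2}\le\frac{n-1}{2n}.$$
Letting $t\to\infty$ gives $(\nu-1)/\nu<1/2$. Hence $\nu=1$ and $K^2=0$.

\smallskip
\textit{Step 2: $\xi_j=(\mu_j/\mu)K$ for all $j$.}
Put $s_j=q(c_1(\E_j),K)$, so that $s_0=s_l=0$. Theorem \ref{thm-yau} (3), applied to $\Omega_X/\E_j$ and the class $\alpha+tK$, gives
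$$\bigl(K-c_1(\E_j)\bigr)\bigl(\alpha^{n-1}+(n-1)tK\alpha^{n-2}\bigr)\ge0\qquad(t>0).$$
Thus $s_j\le0$. Since $q$ is nondegenerate on the plane spanned by $K$ and $\alpha$, we can write $\xi_j=x_jK+y_j\alpha+\zeta_j$ with $\zeta_j$ orthogonal to that plane. Then
$$\mu_j=x_j\mu+y_j,\qquad\mu r_jy_j=s_j-s_{j-1},\qquad q(\xi_j,\xi_j)=2y_j\mu_j-y_j^2+q(\zeta_j,\zeta_j).$$
Summation by parts shows that
$$\mu\sum_jr_jy_j\mu_j=\sum_{j=1}^{l-1}s_j(\mu_j-\mu_{j+1})\le0.$$
Together with \eqref{eq-BG}, this gives
$$0\le\sum_jr_j\,q(\xi_j,\xi_j)\le\sum_jr_j\bigl(q(\zeta_j,\zeta_j)-y_j^2\bigr)\le0.$$
So $y_j=0$ and $\zeta_j=0$ for all $j$, as claimed. Moreover, equality holds throughout \eqref{eq-BG}.

\smallskip
\textit{Step 3: the $\E_j$ are subbundles.}
By the equality case of Theorem \ref{thm-BG}, each $\G_j^{**}$ is a projectively Hermitian flat vector bundle, equal to $\G_j$ outside an analytic set $Z$ of codimension at least $3$. We recall a standard argument (cf.\,\cite[Lemma 5.1]{IM22} and the references there). Suppose inductively that $\E_{j-1}$ is locally free, and take a small ball $U$ on which $\E_{j-1}$ and $\G_j^{**}$ are free. Since $Z$ has codimension at least $3$, we have $H^1(U\setminus Z,\mathcal O)=0$ by \cite{Sch61}. So $\E_j\to\G_j^{**}$ has a right inverse over $U\setminus Z$, which extends to $U$ because $\E_j$ is reflexive. Hence $\G_j=\G_j^{**}$ and $\E_j\cong\E_{j-1}\oplus\G_j$ over $U$.

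\smallskip
\textit{Step 4: conclusion.}
By Steps 2 and 3, the equality case of Lemma \ref{lem-hyp} applies to $\E_1$. It gives a hyperbolic form $\eta$ in the class $2\pi(\mu_1/\mu)K$. By the $\partial\bar\partial$-lemma, after a conformal change the metric of $\G_j$ has curvature $(\mu_j/\mu_1)\eta\otimes{\rm Id}\ge0$. Thus each $\G_j$ is nef. An extension of nef bundles is nef \cite[Proposition 1.15]{DPS94}, so $\Omega_X$ is nef. Finally, since $K^2=0$, the total Chern class of $\Omega_X$ is
$$\prod_j(1+\xi_j)^{r_j}=1+K.$$
In particular, $c_2(X)=0$. \qed

\end{document}
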